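\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\lab}{L_n(X)}
\newcommand{\alg}{A_n(X)}
\newcommand{\elab}{\widehat{L}_n(X)}
\newcommand{\ealg}{\widehat{A}_n(X)}
\newcommand{\Lr}[1]{\textup{(L#1)}}
\newcommand{\Ld}[1]{\textup{(L#1)}^{\dagger}}
\newcommand{\dgm}[1]{\begin{tikzpicture}[baseline=(current bounding box.center),scale=0.38]
\draw[very thick] (0,0)--(0,-5) (3,0)--(3,-5);
\draw[dotted] (0,0)--(3,0) (0,-5)--(3,-5);
\path (0,1.3)--(0,-6.3);
#1\end{tikzpicture}}

\title{A short proof of the presentation of the label algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
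The label algebra is an algebra of planar string diagrams with two boundaries, on
which the string endpoints carry labels. It includes the ghost algebra as a special
case. Nurcombe found a presentation for it, with a proof that rests on the
presentation of the symplectic blob algebra. We give a short proof that uses no
earlier presentation theorem. Strings running from one boundary to the other are kept
until the last step, and the labels are erased. Words in the even generators then
reduce to words whose strings are monotone, and these can be read off from their
diagrams. The proof works over any commutative ring, for all values of the parameters.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The two-boundary Temperley-Lieb (TL) algebra \cite{dGN} is spanned by planar diagrams
whose strings may end on two opposite boundaries, each boundary receiving an even
number of endpoints. The ghost algebra \cite{Ghost} drops this parity condition, and
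the \textit{label algebra} $\lab$ of \cite{Nur} generalises it further by marking each
boundary endpoint with an element of a set $X$. The main theorem of \cite{Nur} states
that $\lab$ is isomorphic to an algebra $\alg$ defined by five families of generators
and thirty-eight families of relations.

The proof in \cite{Nur}, which is the only one we know of, has three main parts. The
generators are shown to generate $\lab$ by a case-by-case factorisation of diagrams.
Words in the even generators are handled by transferring results from the presentation
of the symplectic blob algebra, a substantial theorem of Green, Martin and Parker
\cite{GMP} that assumes invertible parameters. The other words are put into a minimal
form, and five further cases are examined to show that such a word creates no arc
between boundary points.

Our aim is to prove the same theorem briefly and from scratch. Much of the difficulty
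comes from removing the arcs that run from the top boundary to the bottom one, so we
first keep these arcs and omit the relations that remove them. The remaining relations
become a short list of rewriting moves on words without labels or scalars. For even
words, the moves shorten a word until adjacent generators alternate. The strings of
such a word never turn back, and so its diagram determines it up to commutations. Odd
words need one extra factor on the left. Finally, a single zigzag construction shows
that the omitted relations remove every top-to-bottom arc. Surjectivity and injectivity
are obtained together, and we never divide by a parameter.

Several ingredients are borrowed, though each is proved here. The words $W_j$ of
Section~\ref{s:odd}, their multiplication rules and the descent conditions attached to
them come from \cite[\S\S3, 5, 6, 8]{Nur}, and zigzags like those of
Section~\ref{s:iso} appear in \cite[\S9]{Nur}. The reduction to alternating words goes
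back to Jones \cite{Jones}; we follow the form of the argument in \cite[\S2]{BJN}, and a
two-boundary version is in \cite[\S5]{GMP}. Monotone strings and crossing numbers were
used by Fan and Green for the affine TL algebra \cite[\S\S4.3--4.4]{FG}; see also
\cite{EHS} and \cite[\S6]{GMP}. Recovering a word from its two-letter subwords is a
standard device for partially commutative monoids \cite{CP}. Our contribution is to
arrange these ideas so that the symplectic blob algebra, the minimisation over labelled
words and the case analyses are no longer needed.

The paper is organised as follows. Sections~\ref{s:defs} and~\ref{s:pres} set out the
diagrams and the relations, and Section~\ref{s:moves} converts the relations into
moves. We treat even words in Section~\ref{s:even} and odd words in
Section~\ref{s:odd}. In Section~\ref{s:iso}, we remove the top-to-bottom arcs and
obtain the main result, Theorem~\ref{thm:main}.

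\subsection*{Conventions}
We fix an integer $n\geq 1$, a nonempty set $X$ and a commutative ring $R$. The
parameters $\beta$, $\alpha^{ab}$, $\delta_{ab}$, $\gamma^a_b$, for $a,b\in X$, are
arbitrary elements of $R$. This includes the setting of \cite{Nur}, where they are
indeterminates over $\mathbb{C}$. Algebras are unital $R$-algebras, and empty products
equal $1$. Superscript labels belong to the top boundary, and subscript labels to the
bottom.

\section{Algebra definitions}\label{s:defs}

In this section, we describe the label algebra, along with a larger algebra in which
top-to-bottom arcs are retained.

Take a rectangle with $n$ \textit{nodes} on its left side and $n$ on its right, each
set numbered $1,\dots,n$ downwards. Its top and bottom sides are the
\textit{boundaries}. A \textit{diagram} consists of finitely many \textit{points} on
the boundaries, each labelled by an element of $X$, and non-crossing strings that pair
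off all the nodes and points. No string may have both ends on the same boundary.
Diagrams are taken up to isotopy. A string between a left node and a right node is a
\textit{throughline}, a string between nodes $i$ and $i+1$ of the same side is a
\textit{simple link at $i$}, and a string between two points is an \textit{arc}. Thus
every arc of a diagram runs from top to bottom. A diagram with no arcs is an
\textit{$\lab$-diagram}.

Placing two diagrams side by side and joining them along their common side may create
loops and further arcs. We assign the \textit{value} $\beta$ to a loop, $\alpha^{ab}$
to a top arc with labels $a,b$ from left to right, $\delta_{ab}$ to a bottom arc with
labels $a,b$ from left to right, and $\gamma^a_b$ to an arc from a top point $a$ to a
bottom point $b$.

The \textit{label algebra} $\lab$ is the free $R$-module on the $\lab$-diagrams,
multiplied by joining them and replacing every loop and arc by its value. The
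\textit{extended label algebra} $\elab$ is the free $R$-module on all diagrams,
multiplied in the same way except that top-to-bottom arcs are left in place. The value
of a loop or arc does not depend on when it is removed. Hence both products are
associative, and replacing top-to-bottom arcs by their values defines a homomorphism
$\pi:\elab\to\lab$. The identity $1$ consists of $n$ throughlines.

To specify a diagram, it suffices to give the strings that are not throughlines. For
$1\leq i\leq n-1$, let $e_i$ have a simple link at $i$ on each side. Let $f^{ab}$ join
both nodes $1$ to the top, and $f_{ab}$ join both nodes $n$ to the bottom. Let $u^a_b$
join left node $1$ to the top and right node $n$ to the bottom, and $v^a_b$ join right
node $1$ to the top and left node $n$ to the bottom. For $n=4$, with the labels shown,
\[
e_2=\dgm{\draw (0,-1)--(3,-1) (0,-4)--(3,-4);
\draw (0,-2) arc(90:-90:0.5); \draw (3,-2) arc(90:270:0.5);}\,,\quad
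f^{ab}=\dgm{\draw (0,-2)--(3,-2) (0,-3)--(3,-3) (0,-4)--(3,-4);
\draw (0,-1) arc(-90:0:1) node[above]{\scriptsize$a$};
\draw (3,-1) arc(270:180:1) node[above]{\scriptsize$b$};}\,,\quad
f_{ab}=\dgm{\draw (0,-1)--(3,-1) (0,-2)--(3,-2) (0,-3)--(3,-3);
\draw (0,-4) arc(90:0:1) node[below]{\scriptsize$a$};
\draw (3,-4) arc(90:180:1) node[below]{\scriptsize$b$};}\,,\quad
u^a_b=\dgm{\draw (0,-2) to[out=0,in=180] (3,-1);
\draw (0,-3) to[out=0,in=180] (3,-2); \draw (0,-4) to[out=0,in=180] (3,-3);
\draw (0,-1) arc(-90:0:1) node[above]{\scriptsize$a$};
\draw (3,-4) arc(90:180:1) node[below]{\scriptsize$b$};}\,,\quad
v^a_b=\dgm{\draw (0,-1) to[out=0,in=180] (3,-2);
\draw (0,-2) to[out=0,in=180] (3,-3); \draw (0,-3) to[out=0,in=180] (3,-4);
\draw (3,-1) arc(270:180:1) node[above]{\scriptsize$a$};
\draw (0,-4) arc(90:0:1) node[below]{\scriptsize$b$};}\,.
\]

The total number of points in a diagram is even. We call the diagram \textit{even} or
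\textit{odd} according to the common parity of the numbers of points on its two
boundaries. For $1\leq i\leq n-1$, it has a \textit{descent at $i$} if it has a simple
link at $i$ on the left. It has a descent at $0$ if left node $1$ is joined to the top,
and a descent at $n$ if left node $n$ is joined to the bottom.

\begin{lemma}\label{lem:descent}
Every diagram other than $1$ has a descent.
\end{lemma}
\begin{proof}
If some string joins two left nodes, an innermost such string is a simple link. If not,
and some left node is joined to the top or bottom, then planarity gives a descent at
$0$ or $n$, respectively. Otherwise there are $n$ throughlines. These leave no room for
a top-to-bottom arc, so the diagram is $1$.
\end{proof}

\section{Presentation and homomorphism}\label{s:pres}

In this section, we state the presentation, keeping the numbering of
\cite[\S4]{Nur}, and check that the diagrams satisfy it.

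The algebra $\alg$ has generators $e_i$ ($1\leq i\leq n-1$) and $f^{ab}$, $f_{ab}$,
$u^a_b$, $v^a_b$ ($a,b\in X$). The following relations are imposed for all labels,
those marked $\dagger$ only when $n\geq 2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad}ll}
\Lr1 & e_ie_j=e_je_i\quad(|i-j|\geq2) & \Lr2 & f^{ab}e_j=e_jf^{ab}\quad(j\geq2)\\
\Lr3 & f_{ab}e_j=e_jf_{ab}\quad(j\leq n-2) & \Ld4 & f^{ab}f_{cd}=f_{cd}f^{ab}\\
\Lr5 & e_ie_je_i=e_i\quad(|i-j|=1) & \Lr6 & e_ju^a_b=u^a_be_{j-1}\quad(j\geq2)\\
\Lr7 & e_jv^a_b=v^a_be_{j+1}\quad(j\leq n-2) & \Ld8 & f_{ab}u^c_d=u^c_ae_{n-1}f_{bd}\\
\Ld9 & f^{ab}v^c_d=v^a_de_1f^{bc} & \Ld{10} & u^a_bf^{cd}=f^{ac}e_1u^d_b\\
\Ld{11} & v^a_bf_{cd}=f_{bc}e_{n-1}v^a_d & \Ld{12} & e_1u^a_b=e_1\cdots e_{n-1}v^a_b\\
\Ld{13} & u^a_be_{n-1}=v^a_be_1\cdots e_{n-1} & \Ld{14} & e_{n-1}v^a_b=e_{n-1}\cdots e_1u^a_b\\
\Ld{15} & v^a_be_1=u^a_be_{n-1}\cdots e_1 & \Lr{16} & u^a_bu^c_d=f^{ac}e_1\cdots e_{n-1}f_{bd}\\
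\Lr{17} & v^a_bv^c_d=f_{bd}e_{n-1}\cdots e_1f^{ac} & \Ld{18} & v^a_be_1u^c_d=f^{ac}f_{bd}
\end{array}
\]
The next group removes loops, top arcs and bottom arcs.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad}ll}
\Lr{19} & e_j^2=\beta e_j & &\\
\Lr{20} & f^{ca}f^{bd}=\alpha^{ab}f^{cd} & \Lr{25} & f_{ca}f_{bd}=\delta_{ab}f_{cd}\\
\Ld{21} & e_1f^{ab}e_1=\alpha^{ab}e_1 & \Ld{26} & e_{n-1}f_{ab}e_{n-1}=\delta_{ab}e_{n-1}\\
\Lr{22} & f^{ca}u^b_d=\alpha^{ab}u^c_d & \Lr{27} & f_{ca}v^d_b=\delta_{ab}v^d_c\\
\Lr{23} & v^a_df^{bc}=\alpha^{ab}v^c_d & \Lr{28} & u^c_af_{bd}=\delta_{ab}u^c_d\\
\Lr{24} & v^a_cu^b_d=\alpha^{ab}f_{cd} & \Lr{29} & u^c_av^d_b=\delta_{ab}f^{cd}
\end{array}
\]
The last group removes top-to-bottom arcs. For odd $n$, put $O=e_1e_3\cdots e_{n-2}$
and $E=e_2e_4\cdots e_{n-1}$, and impose (L30)--(L33). For even $n$, put
$\Theta=e_1e_3\cdots e_{n-1}$ and impose (L34). For $n=1$, also impose (L35)--(L38).
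\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad}ll}
\Lr{30} & u^c_bO\,u^a_dO=\gamma^a_b\,u^c_dO & \Lr{35} & f^{ca}f_{bd}=\gamma^a_b\,u^c_d\\
\Lr{31} & f^{ca}E\,v^d_bE=\gamma^a_b\,f^{cd}E & \Lr{36} & f_{db}f^{ac}=\gamma^a_b\,v^c_d\\
\Lr{32} & v^a_dE\,v^c_bE=\gamma^a_b\,v^c_dE & \Lr{37} & u^c_bf^{ad}=\gamma^a_b\,f^{cd}\\
\Lr{33} & f_{cb}O\,u^a_dO=\gamma^a_b\,f_{cd}O & \Lr{38} & v^a_cf_{bd}=\gamma^a_b\,f_{cd}\\
\Lr{34} & \Theta u^a_b\Theta=\gamma^a_b\,\Theta & &
\end{array}
\]
For $n\geq2$, let $\ealg$ be the algebra with the same generators and only the
relations (L1)--(L29).

Relations (L30)--(L34) have a uniform description. For even $n$, call a side of a
diagram \textit{standard} if it has simple links at $1,3,\dots,n-1$. For odd $n$, call
it standard if either node $1$ is joined to the top and there are simple links at
$2,4,\dots,n-1$, or node $n$ is joined to the bottom and there are simple links at
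$1,3,\dots,n-2$. The $\lab$-diagrams $K$ with two standard sides are $\Theta$ for even
$n$, and $u^c_dO$, $f^{cd}E$, $v^c_dE$, $f_{cd}O$ for odd $n$. Let $K[a,b]$ be $K$ with
an arc inserted between its two sides, from a top point $a$ to a bottom point $b$. In
each left-hand side of (L30)--(L34), the middle strings join into one such arc. These
relations therefore read
\begin{equation}\label{eq:gamma}
K[a,b]=\gamma^a_b\,K\qquad\text{for every such $K$ and all $a,b\in X$.}
\end{equation}

\begin{proposition}\label{prop:hom}
Sending each generator to the diagram of the same name defines a homomorphism
$\phi:\alg\to\lab$ and, for $n\geq2$, a homomorphism $\widehat\phi:\ealg\to\elab$.
\end{proposition}
\begin{proof}
We draw both sides of each relation. Let $n\geq2$. Relations (L1)--(L7) are isotopies.
Among (L8)--(L18), the two sides have the following strings, besides throughlines.
\begin{center}
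\begin{tabular}{l|l|l|l}
 & nodes joined to top & nodes joined to bottom & simple link\\ \hline
(L8) & left $1$ & left $n$; right $n-1,n$ & \\
(L10) & left $1,2$; right $1$ & right $n$ & \\
(L12) & right $1$ & right $n$ & left, at $1$\\
(L15) & left $1$ & left $n$ & right, at $1$\\
(L16) & left $1,2$ & right $n-1,n$ & \\
(L18) & left $1$; right $1$ & left $n$; right $n$ &
\end{tabular}
\end{center}
The other five are top-to-bottom reflections of these, and in each relation the labels
occur in the same order on both sides. In (L19)--(L29), the left-hand side is the
diagram on the right together with one loop or arc of the stated value. No
top-to-bottom arc has occurred so far, so $\widehat\phi$ exists. Since \eqref{eq:gamma}
holds in $\lab$, so does $\phi$. For $n=1$, each word in the relations is a generator
or a product of two generators. Such a product creates exactly one arc, and its value
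and the remaining labels are as the relations require.
\end{proof}

\section{Unlabelled words}\label{s:moves}

In this section, we replace the relations of $\ealg$ by moves that involve neither
labels nor scalars. Throughout Sections~\ref{s:moves}--\ref{s:odd}, we take $n\geq2$,
and diagrams are unlabelled.

Write $e_0$, $e_n$, $u$, $v$ for $f^{ab}$, $f_{ab}$, $u^a_b$, $v^a_b$ with their labels
erased. A \textit{word} is a word in the letters $e_0,e_1,\dots,e_n,u,v$, and it is
\textit{even} if it contains neither $u$ nor $v$. For a word $w$, let
$\langle w\rangle\subseteq\ealg$ be the span of all ways of restoring labels to its
letters. The \textit{picture} of $w$ is obtained by joining the diagrams of its letters
in order. Deleting the loops, top arcs and bottom arcs from the picture gives a diagram
$D(w)$. We call $w$ \textit{clean} if there is nothing to delete. If $w$ is even, so is
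$D(w)$.

The \textit{mirror image} of a word is obtained by replacing $e_i$ by $e_{n-i}$ and
exchanging $u$ and $v$, keeping the order of the letters. The \textit{moves} are the
following, together with their mirror images. Their sources are listed on the right.
\begin{align}
&e_ie_j\sim e_je_i\quad(|i-j|\geq2) &&\text{L1--L4}\tag{M1}\label{M1}\\
&e_ie_je_i\sim e_i\quad(|i-j|=1,\ 0<i,j<n) &&\text{L5}\tag{M2}\label{M2}\\
&e_ie_i\to e_i,\qquad e_1e_0e_1\to e_1 &&\text{L19--L21, L25, L26}\tag{M3}\label{M3}\\
&e_0u\to u,\qquad ue_n\to u,\qquad uv\to e_0 &&\text{L22--L24, L27--L29}\tag{M4}\label{M4}\\
&e_iu\sim ue_{i-1}\quad(1<i<n) &&\text{L6, L7}\tag{M5}\label{M5}\\
&e_nu\sim ue_{n-1}e_n,\qquad e_0e_1u\sim ue_0 &&\text{L8--L11}\tag{M6}\label{M6}\\
&e_1u\sim e_1\cdots e_{n-1}v,\qquad ve_1\sim ue_{n-1}\cdots e_1 &&\text{L12--L15}\tag{M7}\label{M7}\\
&uu\to e_0e_1\cdots e_n,\qquad ve_1u\to e_0e_n &&\text{L16--L18}\tag{M8}\label{M8}
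\end{align}
A move may be applied to any block of consecutive letters, and those marked $\sim$ may
be applied in either direction. We write $w\to w'$ if a possibly empty sequence of
moves leads from $w$ to $w'$, and $w\sim w'$ if the moves marked $\sim$ suffice.

\begin{lemma}\label{lem:moves}
If $w\to w'$, then $\langle w\rangle\subseteq\langle w'\rangle$ and $D(w)=D(w')$.
\end{lemma}
\begin{proof}
The only move that is not a defining relation with its labels and scalar erased is the
mirror image $ue_{n-1}v\to e_ne_0$ in \eqref{M8}. It follows from the others, since
$ue_{n-1}v\sim ue_{n-1}\cdots e_1u\sim ve_1u\to e_0e_n\sim e_ne_0$. For each other
move, the relation expresses every labelling of the old block as a multiple of a
labelling of the new one. This gives the inclusion. The equality is
Proposition~\ref{prop:hom} over $\mathbb{Z}$, with one label and all parameters equal
to $1$.
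\end{proof}

\section{Even words}\label{s:even}

In this section, we match the even diagrams with the alternating words, taken up to
commutations.

For an even word $x$ and $1\leq k\leq n$, let $x_k$ be the word obtained by deleting
all letters other than $e_{k-1}$ and $e_k$. We call $x$ \textit{alternating} if no
$x_k$ has two equal adjacent letters.

\begin{lemma}\label{lem:shorten}
If an even word $x$ is not alternating, then $x\to x'$ for a shorter even word $x'$.
Hence every even word can be moved to an alternating word.
\end{lemma}
\begin{proof}
The word $x$ contains a block $e_iye_i$ such that $y$ contains neither $e_i$ nor $e_j$,
for some $j=i\pm1$ with $0\leq j\leq n$. Choose a shortest such block. By mirror
symmetry we may assume $j=i+1$, so $i<n$. Then $y$ contains $e_{i-1}$ at most once,
since two successive occurrences would bound a shorter block of the same kind. All
other letters of $y$ commute with $e_i$. Thus \eqref{M1} produces $e_ie_i$ or
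$e_ie_{i-1}e_i$, which is shortened by \eqref{M2} or \eqref{M3}.
\end{proof}

Give the top boundary \textit{depth} $0$, node $k$ depth $k$, and the bottom boundary
depth $n+1$. For $0\leq i\leq n$, let $\ell_i$ be the horizontal line at depth
$i+\frac12$, and let $N_i(D)$ be the number of strings of $D$ whose ends lie on
opposite sides of $\ell_i$.

\begin{lemma}\label{lem:alternating}
Let $x$ be an alternating word.
\begin{enumerate}
\item[(i)] The word $x$ is clean.
\item[(ii)] If $D(x)$ has a descent at $i$, then \eqref{M1} takes $x$ to a word
beginning with $e_i$.
\item[(iii)] If $y$ is alternating and $D(y)=D(x)$, then $x\sim y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw each letter $e_i$ with horizontal throughlines, and with its other two strings
running monotonically between depths $i$ and $i+1$. In the picture of $x$, the letters
of $x_k$ break the line at depth $k$ into horizontal segments. A string leaving such a
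segment turns up at a letter $e_{k-1}$, and down at a letter $e_k$. As $x_k$
alternates, a segment between two letters turns up at one end and down at the other.
Therefore \textit{depth is monotone along every string}. This rules out loops, top arcs
and bottom arcs, proving (i).

Monotonicity has two more consequences. First, each string crosses $\ell_i$ at most
once, so $e_i$ occurs exactly $N_i(D(x))/2$ times in $x$. Second, the string at left
node $k$ ends above depth $k$ if $x_k$ begins with $e_{k-1}$, below depth $k$ if $x_k$
begins with $e_k$, and at depth $k$ if $x_k$ is empty.

If $D(x)$ has a descent at $i$, it follows that $x_i$ and $x_{i+1}$ both begin with
$e_i$; here and below, we ignore $x_0$ and $x_{n+1}$. So the first $e_i$ in $x$
precedes every $e_{i\pm1}$, and can be commuted to the front. This proves (ii).

It also follows that $D(x)$ determines the length and first letter of each $x_k$, and
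hence $x_k$ itself. For (iii), it now suffices to show that even words with $x_k=y_k$
for all $k$ are related by \eqref{M1}. This is clear if $x$ is empty. If $x$ begins
with $e_i$, then so do $y_i$ and $y_{i+1}$, so we can commute $e_i$ to the front of $y$
without changing any $y_k$. Delete this letter from both words, and use induction on
length.
\end{proof}

\begin{lemma}\label{lem:evensurj}
Every even diagram $D$ is $D(x)$ for some alternating word $x$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:moves} and~\ref{lem:shorten}, it is enough to find an even word. We
use induction on $\sum_kN_k(D)$. If $D=1$, take the empty word. Otherwise, $D$ has a
descent at some $i$, by Lemma~\ref{lem:descent}; let $\tau$ be the string forming it.
Draw $D$ so that each string meets $\ell_i$ at most once, for instance by viewing the
rectangle as a disc, and the strings and $\ell_i$ as chords. The region cut off by
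$\tau$ contains no string, so $\tau$ is the leftmost string crossing $\ell_i$. There is
an even number of string ends above $\ell_i$, so $N_i(D)$ is even, and there is a next
string $\sigma$ crossing $\ell_i$.

Cut $\tau$ and $\sigma$ at $\ell_i$, and join their two upper halves and their two
lower halves. If $i=0$ or $i=n$, discard the top or bottom arc that this creates. The
result is an even diagram $D'$ with $N_i(D')=N_i(D)-2$, and with the other $N_k$
unchanged. Placing $e_i$ on the left of $D'$ restores $\tau$ and rejoins $\sigma$. By
induction $D'=D(x')$ for an even word $x'$, and then $D=D(e_ix')$.
\end{proof}

\section{Odd words}\label{s:odd}

In this section, we gather all occurrences of $u$ and $v$ in a word into at most one
factor on the left, and identify that factor from the diagram.

Let $W_j=e_j\cdots e_2e_1u$ for $0\leq j<n$, so that $W_0=u$, and let $W_n=v$. By
\eqref{M7} and repeated use of \eqref{M2},
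\begin{equation}\label{eq:flip}
W_j\sim e_je_{j+1}\cdots e_{n-1}v\qquad(0<j\leq n).
\end{equation}
Hence the mirror image of $W_j$ is $W_{n-j}$, up to $\sim$.

\begin{lemma}\label{lem:table}
Let $0\leq j\leq n$.
\begin{enumerate}
\item[(i)] For each letter $s$, there is an even word $x$ such that $sW_j\to x$, or
$sW_j\to W_kx$ for some $k$.
\item[(ii)] We have $W_je_0\to W_j$ if $j>0$, and $W_je_n\to W_j$ if $j<n$. If $0<i<j$,
then $W_je_i\to W_{i-1}x$ for some even word $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), mirror symmetry lets us assume that $s=u$, or that $s=e_i$ with $i\geq j$.
These cases are covered by
\begin{align*}
e_jW_j&\to W_j &&\text{by \eqref{M3} or \eqref{M4}},\\
e_{j+1}W_j&=W_{j+1} &&\text{for $j\leq n-2$},\\
e_nW_{n-1}&\sim e_ne_{n-1}v\sim W_ne_n &&\text{by \eqref{eq:flip}, \eqref{M6}},\\
e_iW_j&\sim W_je_{i-1} &&\text{for $j+2\leq i<n$, by \eqref{M1}, \eqref{M5}},\\
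e_nW_j&\sim W_je_{n-1}e_n &&\text{for $j\leq n-2$, by \eqref{M1}, \eqref{M6}},\\
uW_j&\sim e_{j+1}\cdots e_2uu\to e_{j+1}\cdots e_2\,e_0\cdots e_n
 &&\text{for $j\leq n-2$, by \eqref{M5}, \eqref{M8}},\\
uW_{n-1}&\sim ve_1u\to e_0e_n &&\text{by \eqref{M7}, \eqref{M8}},\\
uW_n&\to e_0 &&\text{by \eqref{M4}}.
\end{align*}
The first two claims of (ii) follow from \eqref{eq:flip} and \eqref{M4}. For the third,
\eqref{M2}, \eqref{M5} and \eqref{M7} give
\[
ve_i\sim v\,(e_i\cdots e_2)\,e_1\,(e_2\cdots e_i)
\sim(e_{i-1}\cdots e_1)\,ve_1\,(e_2\cdots e_i)\sim W_{i-1}y,
\]
where $y=(e_{n-1}\cdots e_1)(e_2\cdots e_i)$. So
$W_je_i\sim e_j\cdots e_{n-1}W_{i-1}y$ by \eqref{eq:flip}. As $j\geq(i-1)+2$, the fourth
line of the list above carries each of $e_{n-1},\dots,e_j$ to the right of $W_{i-1}$.
\end{proof}

Call a pair $(j,D')$ \textit{admissible} if $0\leq j\leq n$ and $D'$ is an even diagram
with no descent at any $i<j$, and no descent at $n$ unless $j=n$.

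\begin{proposition}\label{prop:normal}
For every word $w$, there is an alternating word $x$ such that either $w\to x$, or
$w\to W_jx$ with $(j,D(x))$ admissible.
\end{proposition}
\begin{proof}
Build $w$ from right to left, one letter at a time. Since $u=W_0$ and $v=W_n$,
Lemma~\ref{lem:table}(i) shows that $w\to x$ or $w\to W_jx$ with $x$ even. In the first
case, apply Lemma~\ref{lem:shorten}. In the second, choose $j$ as small as possible,
and then $x$ as short as possible. Then $x$ is alternating, by Lemma~\ref{lem:shorten}.
If $D(x)$ had a forbidden descent at $i$, we could commute $e_i$ to the front of $x$ by
Lemma~\ref{lem:alternating}(ii), and Lemma~\ref{lem:table}(ii) would then shorten $x$
or lower $j$.
\end{proof}

\begin{lemma}\label{lem:oddbij}
If $(j,D')$ is admissible, then placing the picture of $W_j$ on the left of $D'$
creates no loops, top arcs or bottom arcs. This gives a bijection from the admissible
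pairs to the odd diagrams.
\end{lemma}
\begin{proof}
The picture of $W_j$ has a descent at $j$, joins right node $1$ to the top if $j>0$,
and joins right node $n$ to the bottom if $j<n$. All its other strings are
throughlines. For example, when $n=4$,
\[
W_0=\dgm{\draw (0,-2) to[out=0,in=180] (3,-1);
\draw (0,-3) to[out=0,in=180] (3,-2); \draw (0,-4) to[out=0,in=180] (3,-3);
\draw (0,-1) arc(-90:0:1); \draw (3,-4) arc(90:180:1);}\,,\qquad
W_2=\dgm{\draw (0,-1) to[out=0,in=180] (3,-2); \draw (0,-4) to[out=0,in=180] (3,-3);
\draw (0,-2) arc(90:-90:0.5);
\draw (3,-1) arc(270:180:1); \draw (3,-4) arc(90:180:1);}\,,\qquad
W_4=\dgm{\draw (0,-1) to[out=0,in=180] (3,-2);
\draw (0,-2) to[out=0,in=180] (3,-3); \draw (0,-3) to[out=0,in=180] (3,-4);
\draw (3,-1) arc(270:180:1); \draw (0,-4) arc(90:0:1);}\,.
\]
So $W_j$ acts on an even diagram $D'$ as follows. If $j>0$, left node $1$ slides around
the corner to become the leftmost top point. If $j<n$, left node $n$ slides to become
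the leftmost bottom point. Then a new string is inserted to form a descent at $j$. No
loop is created. A top arc is created exactly when $j>0$ and $D'$ has a descent at $0$,
and a bottom arc exactly when $j<n$ and $D'$ has a descent at $n$.

Excluding these two possibilities, we obtain an odd diagram $D$ with a descent at $j$.
Every such $D$ arises from exactly one $D'$. Indeed, $D$ has at least one point on each
boundary, so we can delete the string forming the descent and undo the slides.

Now let $0<i<j$. Left node $i+1$ of $D'$ becomes left node $i$ of $D$, and left node
$1$ of $D'$ becomes the leftmost top point, which is the only top point that left node
$1$ of $D$ can be joined to. Hence $D'$ has a descent at $i$ if and only if $D$ has a
descent at $i-1$. Also, $D$ has no descent at $j-1$, because its descent at $j$ already
uses left node $j$ when $j>0$. Thus $(j,D')$ is admissible precisely when $j$ is the
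smallest descent of $D$. Every odd diagram has a smallest descent, by
Lemma~\ref{lem:descent}.
\end{proof}

\section{Isomorphism}\label{s:iso}

In this section, we restore the labels, and then remove the top-to-bottom arcs. We use
twice the fact that a linear map sending a spanning family bijectively onto a basis is
an isomorphism.

\begin{proposition}\label{prop:extended}
For $n\geq2$, the map $\widehat\phi:\ealg\to\elab$ is an isomorphism.
\end{proposition}
\begin{proof}
For each even unlabelled diagram $D$, choose an alternating word $w_D$ with $D(w_D)=D$,
by Lemma~\ref{lem:evensurj}. For each odd one, let $w_D=W_jw_{D'}$, where $(j,D')$ is
the admissible pair corresponding to $D$ in Lemma~\ref{lem:oddbij}. By
Proposition~\ref{prop:normal} and Lemma~\ref{lem:alternating}(iii), every word can be
moved to some $w_D$. So the labellings of the words $w_D$ span $\ealg$, by
Lemma~\ref{lem:moves}.

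Each $w_D$ is clean, by Lemmas~\ref{lem:alternating}(i) and~\ref{lem:oddbij}, so every
point in its picture survives in $D$. Therefore $\widehat\phi$ sends the labellings of
$w_D$ bijectively to the labellings of $D$, with coefficient $1$. As $D$ varies, the
latter form the basis of $\elab$.
\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $n\geq2$. Let $D$ be a labelled diagram with an arc from a top point $a$ to a
bottom point $b$, and let $D^-$ be obtained by deleting this arc. Then
\[
D=P\,K[a,b]\,Q\qquad\text{and}\qquad D^-=P\,K\,Q
\]
in $\elab$, for some diagrams $P$, $Q$ and some $\lab$-diagram $K$ with two standard
sides.
\end{lemma}
\begin{proof}
The arc divides $D$ into a left part and a right part. We show that the left part can
be formed by joining a diagram $P$ to a standard side, without creating anything to
delete. The right part gives $Q$ and a second standard side symmetrically, and we take
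$K$ to have these two sides.

For even $n$, choose a string of the left part that can be reached from the arc without
crossing another string. Pull a piece of it over to the right and cut it. To form $P$,
attach the two loose ends to right nodes $1$ and $n$, and add simple links at
$2,4,\dots,n-2$ on the right. The simple links of a standard side then rejoin the cut
string in a zigzag.

For odd $n$, the left part has $n$ nodes, so it has at least one point. By symmetry,
suppose it has a top point, and let $c$ be the label of the rightmost one. To form $P$,
slide this point around the top right corner to right node $n$, and add simple links at
$1,3,\dots,n-2$ on the right. The standard side whose node $1$ is joined to a top point
$c$ then leads the string back to the top in a zigzag. For $n=4$ and $n=3$, the
zigzags are
\[
\begin{tikzpicture}[baseline=(current bounding box.center),scale=0.42]
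\draw[very thick] (0,0)--(0,-5);
\draw[dotted] (-2.5,0)--(2,0) (-2.5,-5)--(2,-5);
\draw (-2.5,-1)--(0,-1) arc(90:-90:0.5) arc(90:270:0.5) arc(90:-90:0.5)--(-2.5,-4);
\end{tikzpicture}
\qquad\text{and}\qquad
\begin{tikzpicture}[baseline=(current bounding box.center),scale=0.42]
\draw[very thick] (0,0)--(0,-4);
\draw[dotted] (-2.5,0)--(2,0) (-2.5,-4)--(2,-4);
\draw (-2.5,-3)--(0,-3) arc(-90:90:0.5) arc(270:90:0.5) arc(-90:0:1)
node[above]{\scriptsize$c$};
\end{tikzpicture}\;,
\]
with $P$ lying to the left of the thick line.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq1$, every nonempty set $X$, every commutative ring $R$ and all values
of the parameters, the map $\phi:\alg\to\lab$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $n\geq2$. Since $\alg$ is a quotient of $\ealg$, Proposition~\ref{prop:extended}
gives a surjective homomorphism $q:\elab\to\alg$ that matches up the generators. By
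\eqref{eq:gamma}, the remaining relations of $\alg$ say that
$q(K[a,b])=\gamma^a_b\,q(K)$. So $q(D)=\gamma^a_b\,q(D^-)$ in the situation of
Lemma~\ref{lem:zigzag}. Deleting arcs one at a time, we find that $\alg$ is spanned by
the elements $q(D)$, where $D$ runs over the $\lab$-diagrams. Now $\phi q=\pi$, since
these homomorphisms agree on generators, so $\phi(q(D))=D$ for each such $D$. Hence
$\phi$ is an isomorphism.

For $n=1$, there are four families of generators, and $O=E=1$. The sixteen relations
(L20), (L22)--(L25), (L27)--(L33) and (L35)--(L38) express all sixteen types of product
of two generators as multiples of generators. So $A_1(X)$ is spanned by $1$ and the
generators, and $\phi$ sends these bijectively to the $L_1(X)$-diagrams.
\end{proof}

The ghost algebra is the label algebra with $X=\{0,1\}$ and with
$\alpha^{00}=\alpha^{11}$, $\delta_{00}=\delta_{11}$, $\gamma^0_0=\gamma^1_1$ and
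$\gamma^0_1=\gamma^1_0$, the labels recording the parities of the endpoints
\cite[\S2.2]{Nur}. Since Theorem~\ref{thm:main} places no condition on the parameters,
it contains the presentation of the ghost algebra as a special case.

\end{document}
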